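\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\bJ}{\mathbb J}
\newcommand{\bD}{\mathbf D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\D}{\Delta}
\newcommand{\z}{\zeta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\Jst}{J_{\operatorname{st}}}
\newcommand{\Aut}{\operatorname{Aut}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Stationary disks through interior and boundary points]
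{Stationary disks through interior and\\ boundary points of almost complex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D\subset\bC^n$ be a strictly linearly convex domain. We prove that, for every almost complex structure in a fixed $\cC^2$-neighborhood of the standard one, two distinct points of $\ov D$ lie on exactly one stationary disk, and the disks through any interior or boundary point foliate the whole domain. The $\cC^2$-norm cannot be replaced by any $\cC^{1,\gamma}$-norm with $\gamma<1$, although existence persists under $\cC^1$-small deformations. The foliations are obtained from a criterion which involves neither convexity nor closeness to an integrable structure.

\medskip\noindent
{\sc R\'esum\'e.} Soit $D\subset\bC^n$ un domaine strictement lin\'eairement convexe. Pour toute structure presque complexe assez proche de la structure standard en norme $\cC^2$, deux points distincts de $\ov D$ appartiennent \`a un unique disque stationnaire, et les disques issus d'un point quelconque de $\ov D$ feuill\`etent le domaine entier. L'\'enonc\'e devient faux en norme $\cC^{1,\gamma}$, $\gamma<1$.
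\end{abstract}

\maketitle

\section*{Introduction}
\setcounter{section}{1}

Let $D$ be a strongly pseudoconvex domain of an almost complex manifold $(M,J)$ and let $x\in\ov D$. When the stationary disks through $x$ foliate $\ov D\setminus\{x\}$, one disk for each admissible direction, the foliation is said to be {\it of circular type} if $x\in D$ and {\it of horospherical type} if $x\in\partial D$. In both cases it determines a generalized Riemann map from the closed unit ball onto $\ov D$.

For the standard structure $\Jst$ on a strictly linearly convex domain of $\bC^n$, the foliations of the first kind are due to Lempert (\cite{Le1,Le2}) and those of the second kind to Chang, Hu and Lee (\cite{CHL}; see \cite{Hu,HW} for boundaries of low regularity). These results rely on the extremality of stationary disks and on their holomorphic left inverses. Neither is available for a general almost complex structure (see \cite{GJ,PS2}).

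In the non-integrable case, Coupet, Gaussier and Sukhov constructed a foliation of circular type for small deformations of $\Jst$ on the ball (\cite{CGS}), and Spiro and Sukhov constructed small stationary disks near any strongly pseudoconvex boundary (\cite{SS}). The strongest global results known to us are those of Patrizio and Spiro (\cite{PS1}, Thms.~4.1 and 5.4), which concern small deformations of $\Jst$ on strictly linearly convex domains. They apply the Implicit Function Theorem to compact families of Lempert's disks. The size of the deformation allowed by this argument depends on the center, and uniqueness is obtained among nearby disks. At a boundary point it gives a foliation only of a conical subdomain, determined by a parameter $a>0$. The case $a=0$, that of the whole domain, is left open in \cite{PS1}.

Here we remove these restrictions. We prove that {\it for each strictly linearly convex domain $D$ there is one $\ep>0$ such that, if $\|J-\Jst\|_{\cC^2(\ov D)}<\ep$, then two distinct points of $\ov D$ lie on exactly one stationary disk, every point of $D$ is the center of a foliation of circular type, and every point of $\partial D$ is the center of a foliation of horospherical type} (Theorem \ref{main}).

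The norm is sharp. Theorem 4.1 of \cite{PS1} is stated for the $\cC^1$-norm, and in that form it does not hold: {\it there are structures on the ball, bounded in $\cC^2$ and tending to $\Jst$ in every $\cC^{1,\gamma}$, $\gamma<1$, with two different stationary disks having the same center and direction} (Theorem \ref{counter}). What remains true is that {\it for $\cC^1$-small deformations all stationary disks are embedded and any two points are joined by at least one of them} (Theorem \ref{exist}).

The foliations come from a statement with no smallness assumption. By analogy with Riemannian geometry, call $(D,J)$ {\it simple} if $\ov D$ is a topological ball, the projectivized conormal bundle of $\partial D$ is Lagrangian for some taming symplectic form, and no stationary disk has conjugate points. We show that {\it every simple domain has all the above foliations} (Theorem \ref{foliations}) and that {\it simplicity is a $\cC^2$-open condition on $J$} (Theorem \ref{open}).

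The starting point is that stationary disks lift to disks of least symplectic area in the projectivized cotangent bundle. By Gromov's compactness theorem (\cite{Gr,IS}) they can degenerate only by shrinking to a boundary point. We treat this degeneration with the dilations and model structures of \cite{SS,GS}. For convex domains, the symplectic form is built by an averaging idea of Duval and Sibony (\cite{DS}), and conjugate points are excluded by an infinitesimal form of Lempert's uniqueness argument.

The paper is organized as follows. In \S 2 we discuss stationary disks and their Jacobi fields, and in \S 3 their compactness properties. The foliations of simple domains are constructed in \S 4. Stability and the main theorem are proved in \S 5, while \S 6 deals with $\cC^1$-small deformations.

\section{Preliminaries}

\subsection{Notations}
Manifolds and almost complex structures are of class $\cC^\infty$, and $\dim_\bR M=2n\ge4$. On the unit disk $\D$ we write $\partial_1,\partial_2$ for the derivatives in $\Re\z,\Im\z$, and $f'=\partial_1f$.

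By a strongly pseudoconvex domain we mean a domain $D=\{\rho<0\}$, where $\rho$ is strictly $J$-plurisubharmonic on $M$, the set $\ov D=\{\rho\le0\}$ is compact and $d\rho\ne0$ on $\partial D$. We shrink $M$ around $\ov D$ when convenient. The lemmas of this section use only that $\rho$ is plurisubharmonic, with Levi form positive on the complex tangent spaces of $\partial D$. Hence they apply also to the unbounded models of \S\ref{models}.

Let $\Lambda$ be the bundle of $(1,0)$-forms. For a structure $J'$ near $J$, the $(1,0)$-forms are $\alpha+A\alpha$, $\alpha\in\Lambda$, for a unique tensor $A:\Lambda\to\ov\Lambda$. Our statements depend only on $J'|_{\ov D}$. Applying a linear extension operator to $A$, we may assume that a structure which is $\cC^m$-close to $J$ on $\ov D$ is so on $M$. If $m\geq 1$, then $\rho$ remains strictly plurisubharmonic.

\subsection{The projectivized cotangent bundle}\label{proj}
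Let $(\theta^j)$ be a local frame of $\Lambda$ and $(g_j)$ the corresponding fiber coordinates. Write $(d\theta^k)^{1,1}=\sum_j\gamma^k_j\wedge\theta^j$ with $(0,1)$-forms $\gamma^k_j$. Let $\bJ$ be the structure on $\Lambda$ whose $(1,0)$-forms are spanned by $\theta^j$ and $dg_j+\sum_kg_k\gamma^k_j$. A section $g$ of $\Lambda$ along a $J$-holomorphic disk $f$ is $\bJ$-holomorphic if and only if
\begin{equation}\label{lift}
(\bar\partial g)_j:=\bar\partial g_j+\sum_kg_k\,f^*\gamma^k_j=0\qquad\text{for all }j .
\end{equation}
This $\bJ$ is the canonical lift used in \cite{CGS,PS1}. Indeed, identify $\eta\in T^*M$ with $\alpha=\eta-i\eta\circ J$. In the direction $X$, the vanishing of $\bar\partial\alpha$ means $d\alpha(X+iJX,Y-iJY)=0$ for all $Y$. In a chart, the imaginary part of this equation is
\begin{multline*}
(\partial_{JX}\eta)(Y)=(\partial_X\eta)(JY)\\
+\tfrac12\eta\big((\partial_XJ)Y-(\partial_YJ)X+J(\partial_{JY}J)X-J(\partial_{JX}J)Y\big),
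\end{multline*}
which is the formula in \cite{PS1}, Prop.~2.1.

The structure $\bJ$ descends to the bundle $\pi:P\to M$ of complex lines in $\Lambda$, and $\pi$ is holomorphic. If $s$ is a nowhere zero section along $f$, the disk $[s]$ in $P$ is holomorphic exactly when $\bar\partial s$ is a multiple of $s$. Put
$$\Sigma=\{[\partial\rho_x]:x\in\partial D\}\subset P .$$
The antilinear part of the differential of the section $\partial\rho$ is $\bar\partial\partial\rho$. Therefore $\Sigma$ is totally real, of dimension $2n-1=\dim_\bC P$ (see \cite{We,Sp}).

Let $L\to P$ be the tautological bundle and $F:(\ov\D,\partial\D)\to(P,\Sigma)$ a continuous map. A nowhere zero section of $F^*L$ equals $h\,\partial\rho$ on $\partial\D$, and we call the winding number of $h$ the {\it degree} of $F$. It is the value on $F$ of the Chern class $\mathbf c\in H^2(P,\Sigma;\mathbb Z)$ of $L^{-1}$, relative to the trivialization given by $\partial\rho$. Lines in the fibers of $\pi$ have degree $1$.

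To compare different structures, fix a vector field $\nu$ with $\partial\rho(\nu)=1$ on $\partial D$. For $J'$ near $J$, send $\alpha\in\Lambda$ to the $(1,0)$-part, relative to $J'$, of $\alpha+\alpha(\nu)\bar\partial\rho$. This complex linear isomorphism involves no derivatives of $J'$, is the identity for $J'=J$, and maps $\partial_J\rho$ to $\partial_{J'}\rho$ on $\partial D$. By means of it we regard $P$, $\Sigma$ and $\mathbf c$ as fixed. Then
\begin{equation}\label{loss}
J_k\to J\ \text{ in }\cC^m_{\rm loc}\quad\Longrightarrow\quad\bJ_k\to\bJ\ \text{ in }\cC^{m-1}_{\rm loc}.
\end{equation}

\subsection{Stationary disks}
\begin{definition}[\cite{Le1,CGS}]
A non-constant $J$-holomorphic map $f:\ov\D\to M$ with $f(\partial\D)\subset\partial D$ is {\it stationary} if \eqref{lift} has a solution $g$ with $g=\lambda\z\,\partial\rho$ on $\partial\D$ for some function $\lambda>0$.
\end{definition}

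We take $f$ and $g$ smooth on $\ov\D$. This is no restriction, by the boundary regularity of disks attached to totally real submanifolds (\cite{CGS2,ISu}). Unlike \cite{PS1}, we do not require $f$ to be an embedding; this will be proved.

\begin{lem}\label{degree}
{\rm i)} A stationary disk $f$ is an immersion, transversal to $\partial D$, with $f(\D)\subset D$. Moreover $f^*g=c\,d\z$ for a constant $c>0$.

{\rm ii)} The map $f\mapsto F=[g]$ is a bijection from the set of stationary disks onto the set of holomorphic disks $(\ov\D,\partial\D)\to(P,\Sigma)$ of degree $1$.
\end{lem}
\begin{proof}
(i) The function $\rho\circ f$ is subharmonic, and not identically zero by positivity of the Levi form. So it is negative in $\D$ and, by Hopf's Lemma, its radial derivative is positive on $\partial\D$. By \eqref{lift}, the $(1,0)$-form $f^*g=c(\z)d\z$ is closed, so $c$ is holomorphic. On $\partial\D$ we have $c=\frac\lambda2\partial_r(\rho\circ f)>0$. Hence $c$ is a positive constant, and $f'$ and $g$ never vanish.

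(ii) The last formula determines $\lambda$, and thus $g$, up to a constant. So $F$ is well defined, and it has degree $1$. Conversely, let $F$ be holomorphic of degree $1$ and let $s$ be a smooth nowhere zero section of $F^*L$. Then $\bar\partial s=q\,s\,d\bar\z$, and $s=\z e^\sigma\partial\rho$ on $\partial\D$, for some functions $q,\sigma$. If
\begin{equation}\label{scalar}
\partial h/\partial\bar\z=-q\ \text{ in }\D,\qquad\Im h=-\Im\sigma\ \text{ on }\partial\D,
\end{equation}
then $g=e^hs$ has the required properties. If $\pi\circ F$ were constant, $F$ would be a disk in $\bP^{n-1}$ with constant boundary values, hence of degree $0$.
\end{proof}

In particular, $\Aut(\D)$ acts on the space $\cM$ of stationary disks. We always denote by $F$ the lift of $f$ to $P$, and give $\cM$ the $\cC^\infty$-topology of the lifts.

\subsection{Foliations of circular and of horospherical type}
Fix a Hermitian metric with Levi-Civita connection $\nabla$. For $x\in D$, let $\cF_x=\{f\in\cM:f(0)=x\}$ and let $S_x\subset T_xM\simeq\bC^n$ be the unit sphere. For $x\in\partial D$, let
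$$E_x=\{v\in T_xM:d\rho(v)=1,\ d\rho(Jv)=0\}\simeq\bC^{n-1}.$$
If $f\in\cM$ and $f(1)=x$, then $f'(1)\in\bR_+E_x$. The automorphism $\sigma$ with $\sigma(1)=\sigma'(1)=1$ and $\sigma''(1)=it$ adds $t|f'(1)|^2$ to the {\it parameter of tangency} $\langle\nabla_{\partial_1}f',Jf'\rangle(1)$ of \cite{PS1}. Hence exactly one reparameterization of $f$ fixing $1$ has $f'(1)\in E_x$ and parameter of tangency zero. We call it {\it normalized}, and denote by $\cG_x$ the set of normalized disks.

\begin{definition}[cf.~\cite{PS1}, Defs.~3.4 and 5.2]
A point $x\in D$ is the {\it center of a foliation of circular type} if
\begin{itemize}
\item[i)] for each $v\in S_x$ there is exactly one $f_v\in\cF_x$ with $f_v'(0)\in\bR_+v$;
\item[ii)] the map $rv\mapsto f_v(r)$ is a homeomorphism $\ov{B^n}\to\ov D$ which lifts to a diffeomorphism between the spherical blow-ups at $0$ and $x$.
\end{itemize}
A point $x\in\partial D$ is the {\it center of a foliation of horospherical type} if
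\begin{itemize}
\item[i)] for each $v\in E_x$ there is exactly one $f_v\in\cG_x$ with $f_v'(1)=v$;
\item[ii)] $(v,\z)\mapsto f_v(\z)$ is a diffeomorphism $E_x\times(\ov\D\setminus\{1\})\to\ov D\setminus\{x\}$.
\end{itemize}
\end{definition}

\begin{rem}
In \cite{PS1} regularity at an interior center is expressed by the complex blow-up. We use the spherical one because its smooth structure is intrinsic, whereas a change of chart such as $(z^1,z^2)\mapsto(z^1,z^2+(\bar z^1)^2)$ does not lift smoothly to the complex blow-up. In the horospherical case, comparison with the ball gives a diffeomorphism $\ov{B^n}\setminus\{e_1\}\to\ov D\setminus\{x\}$. It extends to a homeomorphism of the one-point compactifications $\ov{B^n}$ and $\ov D$, as required in \cite{PS1}.
\end{rem}

\subsection{Jacobi fields}
In a chart, the linearization of the equation $\partial_1F+\bJ(F)\partial_2F=0$ is
$$\bD\xi=\partial_1\xi+\bJ(F)\partial_2\xi+(\partial_\xi\bJ)\partial_2F .$$
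It acts on sections of $F^*TP$ which are tangent to $\Sigma$ along $\partial\D$. We call the elements of its kernel {\it Jacobi fields}. The fields $F_*X$, with $X$ an infinitesimal automorphism of $\D$, are called {\it trivial}. The {\it normal part} $\xi^\perp$ is the class of $\pi_*\xi$ in $f^*TM/f_*T\ov\D$. A section {\it vanishes twice} if it has two distinct zeros in $\ov\D$, or a zero at which its differential also vanishes.

\begin{definition}
A stationary disk has {\it no conjugate points} if every Jacobi field whose normal part vanishes twice is trivial.
\end{definition}

\begin{lem}\label{local}
Let $f\in\cM$ have no conjugate points.
\begin{itemize}
\item[i)] $\bD$ is surjective. Near $f$, the space $\cM$ is a manifold of dimension $4n-1$, whose tangent space at $f$ consists of the Jacobi fields.
\item[ii)] The evaluations $\cM\to D$ at $0$ and $\cM\to\partial D$ at $1$ are submersions at $f$.
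\item[iii)] If $f\in\cF_x$, the map $\cF_x\to S_x$, $f\mapsto f'(0)/|f'(0)|$, is a local diffeomorphism at $f$. If $f\in\cG_x$, so is the map $\cG_x\to E_x$, $f\mapsto f'(1)$.
\end{itemize}
\end{lem}
\begin{proof}
We first compute the Maslov index. The line bundle $T=F_*T\ov\D$ contributes $2$. The bundle $K=\ker g$ is a complement of $f_*T\ov\D$ in $f^*TM$. Trivializing $F^*L$ by $g$, the vertical bundle $\operatorname{Hom}(L,\Lambda/L)$ becomes $K^*$. Thus $F^*TP/T\simeq K\oplus K^*$. Along $\partial\D$, the image of $T\Sigma$ is the graph of a real linear map $K\to K^*$. In dual frames over $\ov\D$, its antilinear part is $u\mapsto\lambda\z H\bar u$, where $H>0$ is the Levi matrix. This graph can be deformed, through totally real ones, to that of $u\mapsto\z\bar u$, which has Maslov index $2(n-1)$. By the Riemann--Roch theorem (\cite{MS}, Thm.~C.1.10), the index of $\bD$ is $(2n-1)+2n=4n-1$.

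For $a\ne b$, the map $\xi\mapsto(\xi^\perp(a),\xi^\perp(b))\in\bR^{4n-4}$ has a $3$-dimensional kernel on $\ker\bD$. So $\dim\ker\bD\le4n-1$. Hence equality holds, and both $\bD$ and this map are onto. The Implicit Function Theorem gives (i). Claim (ii) follows, because the trivial fields supply the directions tangent to the disk at $0$ and to its boundary at $1$.

Consequently $\dim\cF_x=2n-1$ and $\dim\cG_x=2n-2$. If $\xi$ lies in the kernel of the differential of one of the maps in (iii), then $\xi^\perp$ has a double zero at the marked point, so $\xi$ is trivial. In the first case it is an infinitesimal rotation fixing the direction of $f'(0)$, hence zero. In the second case it is zero because $\cG_x$ is transversal to the orbits of the stabilizer of $1$.
\end{proof}

\section{Compactness and small stationary disks}

\subsection{Tame and simple domains}
\begin{definition}
A strongly pseudoconvex domain $(D,J)$ is {\it tame} if $\ov D$ is homeomorphic to a closed ball and there is a closed $2$-form $\omega$ near $P|_{\ov D}$ such that
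\begin{equation}\label{tame}
\omega|_{T\Sigma}=0,\qquad\omega(X,\bJ X)>0\quad\text{for all }X\ne0 .
\end{equation}
It is {\it simple} if it is tame and no stationary disk has conjugate points.
\end{definition}

By \eqref{loss}, tameness is a $\cC^1$-open condition on $J$. Since $P|_{\ov D}$ retracts onto a fiber and $\Sigma\simeq S^{2n-1}$, we have $H^2(P|_{\ov D},\Sigma;\bR)=\bR\,\mathbf c$. Evaluating on a line in a fiber, we see that $[\omega]$ is a positive multiple of $\mathbf c$. We normalize $[\omega]=\mathbf c$.

\subsection{The model domains}\label{models}
On $\bC\times\bC^{n-1}$, with coordinates $(z,w)$, let $\rho=\Re z+|w|^2$ and $\Omega=\{\rho<0\}$. For a skew-symmetric complex matrix $B$, put $\beta=\sum B_{jk}w^jdw^k$. The {\it model structure} $J_B$ (\cite{SS,GS}) has the frame of $(1,0)$-forms
$$\vartheta=\tfrac12(dz+\bar\beta-\beta),\qquad dw^1,\dots,dw^{n-1}.$$
A map $(z,w)$ is holomorphic if and only if $w$ is holomorphic and $\bar\partial z=-\ov{w^*\beta}$. In that case $z$ is harmonic. So $\rho$ is plurisubharmonic and all holomorphic spheres are constant.

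Since $d\vartheta$ has no $(1,1)$-part, \eqref{lift} says that the coefficients of $g=g_0\vartheta+\tilde g\cdot dw$ are holomorphic. Also $\partial\rho=\vartheta+\bar w\cdot dw$. Hence $P$ is the product $(\bC^n,J_B)\times\bP^{n-1}$ and
$$\Sigma=\{\rho=0,\ [g_0:\tilde g]=[1:\bar w]\}.$$
Note that $E_0=\{1\}\times\bC^{n-1}$.

\begin{lem}\label{model}
For every $B$, the domain $(\Omega,J_B)$ has the following properties.
\begin{itemize}
\item[i)] For each compact set $C\subset\bC^n$, there is a closed form on $P$, vanishing on $T\Sigma$ and of class $\mathbf c$, which satisfies \eqref{tame} over $C$.
\item[ii)] Its stationary disks are embedded, and $f\mapsto f'(1)$ is a bijection from $\cG_0$ onto $E_0\setminus\{(1,0)\}$.
\item[iii)] Its stationary disks have no conjugate points.
\end{itemize}
\end{lem}
\begin{proof}
(i) Let $\omega_0$ be the sum of the pull-backs of the Fubini--Study form by $[g_0:\tilde g]$ and by $[1:w]$. The two terms cancel on $\Sigma$. Moreover $\omega_0(X,\bJ X)\ge0$, with equality only for $X$ tangent to the $z$-plane, and on that plane $d\rho\wedge d\Im z$ is positive. So $\omega_0+\ep\,d\rho\wedge d\Im z$ satisfies \eqref{tame} over $C$ for small $\ep>0$. As $\Sigma$ is contractible, its class is a positive multiple of $\mathbf c$.

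(ii) On $\partial\D$ we have $g_0=\lambda\z$ and $\tilde g=g_0\bar w$. Thus $g_0$ has exactly one zero, which we move to $0$ by a reparameterization. Then $g_0/\z$ is holomorphic and real on $\partial\D$, and we may take $g_0=\z$. Both $w$ and $\z\bar w$ extend holomorphically from $\partial\D$, so
\begin{equation}\label{modeldisk}
w=w_0+w_1\z,\qquad g_0=\z,\qquad\tilde g=\bar w_1+\bar w_0\z .
\end{equation}
Here $w_1\ne0$, since otherwise $f$ is constant. Hence $f$ is embedded. If it passes through $0$, after a rotation $w=w_1(\z-1)$. Then $w^*\beta=0$ and $z=2|w_1|^2(\z-1)$. Conversely, all these disks are stationary. Their directions at $\z=1$ are $(1,w_1/(2|w_1|^2))$, which proves (ii).

(iii) Denote by dots the components of a Jacobi field along \eqref{modeldisk}, and let $Q=\tilde g/g_0$. The function $\dot Q$ is holomorphic outside $0$. At $0$ it has a pole of order at most two, and the coefficient of $\z^{-2}$ lies in $\bC\bar w_1$. On $\partial\D$ it equals $\ov{\dot w}$. Therefore $\dot w=a_0+a_1\z+a_2\z^2$ with $a_2\in\bC w_1$.

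Assume that the normal part vanishes twice. The class of $\dot w$ modulo $\bC w_1$ is affine in $\z$ and vanishes twice, so $\dot w=\dot\tau w_1$ for a polynomial $\dot\tau$ of degree at most two. Thus $(\dot z,\dot w)$ is tangent to the surface $\{w=w_0+\tau w_1,\ \tau\in\bC\}$. On this surface $\bar\beta-\beta=i\,d\phi$ for a real function $\phi(\tau)$. The functions $\tau$ and
$$Z=z+i\phi+|w_0|^2+2\tau\,\bar w_0\cdot w_1$$
are holomorphic coordinates on it, and $\rho=\Re Z+|w_1|^2|\tau|^2$. The disk is given by $\tau=\z$, $Z=\text{const}$. So the normal part is the holomorphic function $\dot Z$, and
$$\Re\dot Z=-2|w_1|^2\Re(\bar\z\dot\tau)\qquad\text{on }\partial\D .$$
It follows that $\dot Z$ is affine. As it vanishes twice, it is zero. Then $\Re(\bar\z\dot\tau)=0$ on $\partial\D$, that is, $\dot\tau$ is an infinitesimal automorphism. After subtracting the corresponding trivial field, $\dot z$, $\dot w$ and hence $\dot Q$ vanish.
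\end{proof}

\subsection{Disks which do not shrink}
We use Gromov's compactness theorem in the following form, proved for continuous structures by Ivashkovich and Shevchishin (\cite{IS}). {\it Let $\bJ_k\to\bJ$ locally uniformly. Let $F_k$ be non-constant $\bJ_k$-holomorphic disks with boundary in the totally real submanifold $\Sigma$, with images in a fixed compact set and with bounded areas. Then a subsequence converges to a stable curve, a finite tree of $\bJ$-holomorphic spheres and of disks with boundary in $\Sigma$. The images converge in the Hausdorff distance and the relative homology class is preserved. If the limit is a single disk $F$, then after reparameterization $F_k\to F$ in $W^{1,p}$ for all $p<\infty$.}

\begin{prop}\label{compact}
Let $(D,J)$ be a tame domain or a model, and let $J_k\to J$ in $\cC^1_{\rm loc}$. Let $f_k$ be $J_k$-stationary disks in a fixed compact subset of $\ov D$, with diameters bounded away from zero. After passing to a subsequence and reparameterizing, $F_k$ converges in every $W^{1,p}$, $p<\infty$, to the lift of a $J$-stationary disk. If $J_k\to J$ in $\cC^\infty_{\rm loc}$, the convergence is $\cC^\infty$.
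\end{prop}
\begin{proof}
For large $k$, the form $\omega$ tames $\bJ_k$ uniformly over the compact set, and $\int F_k^*\omega=\deg F_k=1$. So the areas are bounded and there is a limit curve, of total degree $1$. The degree of a non-constant component is its $\omega$-area, hence a positive integer. Thus exactly one component is non-constant.

The $J$-holomorphic spheres in $M$ are constant. So, if that component were a sphere, the whole limit would project to a point, against the bound on the diameters. It is therefore a disk of degree $1$, and by stability there are no other components. We conclude by Lemma \ref{degree} and, for the last claim, by elliptic regularity (\cite{MS}, App.~B).
\end{proof}

\subsection{Disks which shrink}\label{scaling}
Let $(D,J)$ be any strongly pseudoconvex domain and $x\in\partial D$. We recall the normalization of \cite{SS}, \S 2, adding one step. Choose coordinates $(z,w)$ centered at $x$ with $J(0)=\Jst$ and $d\rho(0)=d\Re z$. Then $\Lambda$ has a frame
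$$dz+A^0_0d\bar z+\sum A^0_kd\bar w^k,\qquad dw^j+A^j_0d\bar z+\sum A^j_kd\bar w^k,\qquad A(0)=0 .$$
Write $A^0_k=\sum_j(C_{jk}w^j+C'_{jk}\bar w^j)+O(|z|+|w|^2)$. Adding $\sum(C_{jk}w^j+\frac12C'_{jk}\bar w^j)\bar w^k$ to $z$, we obtain
\begin{equation}\label{normal}
\sum A^0_kd\bar w^k=\bar\beta+O(|z|+|w|^2)
\end{equation}
for a skew-symmetric $B$. Now the Hermitian part of the quadratic terms of $\rho(0,w)$ is the Levi form. Add a holomorphic quadratic polynomial in $w$ to $z$, and change $w$ linearly, so that $\rho=\Re z+|w|^2+R$ with $R=O(|z|^2+|z||w|+|w|^3)$. Finally add $R$ to $z$. These changes preserve $A(0)=0$ and the form of \eqref{normal}, and now $\rho=\Re z+|w|^2$ exactly.

We call such coordinates {\it normal}. They are built from $\rho$ and the $1$-jet of $J$ at $x$ only. Hence, if $J_k\to J$ in $\cC^1$ and $x_k\to x$, normal coordinates for $(J_k,x_k)$ can be chosen to converge in $\cC^\infty$ to those for $(J,x)$.

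The dilation $\Psi_\delta(z,w)=(z/\delta^2,w/\delta)$ preserves $\Omega$. The structure $J^\delta=(\Psi_\delta)_*J$ has coefficients
\begin{equation}\label{dilated}
A^0_0,\quad\delta^{-1}A^0_k,\quad\delta A^j_0,\quad A^j_k,\qquad\text{evaluated at }(\delta^2z,\delta w).
\end{equation}
By \eqref{normal}, on compact sets $J^\delta$ is smooth in $\delta$ up to $\delta=0$, with $J^0=J_B$.

\begin{prop}\label{small}
Let $J_k\to J$ in $\cC^m$, $1\le m\le\infty$. Let $f_k$ be $J_k$-stationary disks with diameters tending to $0$ and $x_k=f_k(1)\to x$. In normal coordinates for $(J_k,x_k)$, let $\delta_k$ be the maximum of $|z|^{1/2}+|w|$ on $f_k(\ov\D)$. Then $J_k^{\delta_k}\to J_B$ in $\cC^m_{\rm loc}$, and a subsequence of $\Psi_{\delta_k}\circ f_k$ converges, as in Proposition \ref{compact}, to a stationary disk of $(\Omega,J_B)$ through $0$.
\end{prop}
\begin{proof}
By the convergence of the tensors $A$ in $\cC^1$, the coefficients \eqref{dilated} converge in $\cC^1_{\rm loc}$ to those of $J_B$. Their derivatives of any order $l$ with $2\le l\le m$ are $O(\delta_k)$. The rescaled disks contain $0$, lie in the set $\{|z|^{1/2}+|w|\le1\}$ and meet its boundary. So Proposition \ref{compact} applies.
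\end{proof}

\section{Foliations of simple domains}

In this section $J$ is not assumed to be close to an integrable structure.

\begin{theo}\label{foliations}
Let $(D,J)$ be simple. Then:
\begin{itemize}
\item[a)] all stationary disks are embeddings of $\ov\D$, and two distinct points of $\ov D$ lie on exactly one of them, up to reparameterization; it depends smoothly on the two points;
\item[b)] every $x\in D$ is the center of a foliation of circular type;
\item[c)] every $x\in\partial D$ is the center of a foliation of horospherical type.
\end{itemize}
\end{theo}

We begin at the boundary, where the disks can be counted.

\begin{lem}\label{boundary}
If $(D,J)$ is simple and $x\in\partial D$, the map $\cG_x\to E_x$, $f\mapsto f'(1)$, is a diffeomorphism.
\end{lem}
\begin{proof}
By Lemma \ref{local} it is a local diffeomorphism. Use normal coordinates at $x$, and let $f_k\in\cG_x$ with $f_k'(1)=(1,w_k)$. After passing to a subsequence, one of two cases occurs.
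\begin{itemize}
\item[1)] The diameters are bounded away from zero. By Proposition \ref{compact}, we may assume that reparameterizations of $f_k$ converge smoothly, together with their marked boundary points. Normalizing again, $f_k$ converges in $\cG_x$.
\item[2)] The diameters tend to zero. The disk $\Psi_{\delta_k}\circ f_k$ has direction $(1,\delta_kw_k)$ at the marked point. By Proposition \ref{small} and Lemma \ref{model} (ii), we may assume that $\delta_kw_k$ has a non-zero limit. In particular $|w_k|\to\infty$.
\end{itemize}
So the map is proper, hence a finite covering, possibly empty. We count the fiber over $(1,e_1/\ep)$ for small $\ep>0$. By $\Psi_\ep$, its elements lying in the chart correspond to $J^\ep$-stationary disks through $0$ with direction $(1,e_1)$.

For $\ep=0$ there is exactly one such normalized disk $f_o$, by Lemma \ref{model} (ii). By Lemmas \ref{model} (iii) and \ref{local}, the linearization of this problem at $f_o$ is invertible. So, for small $\ep$, the Implicit Function Theorem gives exactly one solution in a fixed neighborhood of $f_o$.

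On the other hand, take any elements $f_k$ of the fibers over $(1,e_1/\ep_k)$, with $\ep_k\to0$. Case 1 is impossible, so along a subsequence $\delta_k/\ep_k$ has a limit in $(0,\infty)$. Then the normalizations of $\Psi_{\ep_k}\circ f_k$ converge smoothly to a model disk with direction $(1,e_1)$, that is, to $f_o$. Thus the fiber has exactly one element for small $\ep$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{foliations}]
(a) By Lemmas \ref{local} and \ref{boundary}, $f\mapsto f(1)$ is a submersion of $\cM$ onto $\partial D$ with connected fibers. Hence $\cM$ is connected and non-empty.

The action of $\Aut(\D)$ on $\cM$ is proper: if $f_k$ and $f_k\circ\sigma_k$ both converge, then $f_k(\sigma_k(0))$ stays away from $\partial D$, so $\sigma_k(0)$ stays away from $\partial\D$. It is free, because a compact stabilizer has a fixed point in $\D$ and the disks are immersions. Therefore
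$$\cM_2=\{(f,a,b)\in\cM\times\ov\D\times\ov\D:a\ne b\}/\Aut(\D)$$
is a connected manifold with corners, of dimension $4n$. Consider
$$e:\cM_2\to\ov D\times\ov D,\qquad e[f,a,b]=(f(a),f(b)).$$
If $(\xi,\dot a,\dot b)$ represents a vector in $\ker de$, then $\xi^\perp(a)=\xi^\perp(b)=0$, so $\xi$ is trivial. Modulo the action we may assume $\xi=0$, and then $\dot a=\dot b=0$. Thus $de$ is invertible. By Lemma \ref{degree} (i), $\rho(f(a))$ and $\rho(f(b))$ are defining functions for the two faces of $\cM_2$. So $e$ is a local diffeomorphism of manifolds with corners.

Let $Y$ be the complement of the diagonal in $\ov D\times\ov D$. By Proposition \ref{compact}, $e^{-1}(Y)\to Y$ is proper, hence a finite covering. The diagonal has codimension $2n\ge4$. So the interior of $Y$ is simply connected. Its preimage is the interior of $\cM_2$ minus a closed submanifold of codimension $2n$, and is connected. Hence the covering has one sheet.

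Suppose that $f(a)=f(b)$ with $a\ne b$. For $\z\ne a$ near $a$, the pair $(f(a),f(\z))$ lies in $Y$ and is close to $e[f,a,b]$. So it has a preimage near $[f,a,b]$, and also the different preimage $[f,a,\z]$. This is impossible. Thus all disks are embedded and $e:\cM_2\to Y$ is a diffeomorphism.

(b) Restricting $e$ over $\{x\}\times(\ov D\setminus\{x\})$, we see that $(f,r)\mapsto f(r)$ is a diffeomorphism $\cF_x\times(0,1]\to\ov D\setminus\{x\}$. In particular $\cF_x\simeq\partial D$ is compact and connected. The local diffeomorphism $\cF_x\to S_x$ is then a covering of a simply connected space, hence a diffeomorphism.

In a chart centered at $x$, write $f_v(r)=rG(v,r)$. Here $G$ is smooth and $G(v,0)\in\bR_+v$. The lift to the blow-ups is $(v,r)\mapsto(G/|G|,r|G|)$. It is smooth, restricts to the identity on $r=0$, and has invertible differential there. This proves (b).

(c) In the same way, $(f,\z)\mapsto f(\z)$ is a diffeomorphism from $\cG_x\times(\ov\D\setminus\{1\})$ onto $\ov D\setminus\{x\}$. We conclude by Lemma \ref{boundary}.
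\end{proof}

\section{Conditions that force a domain to be simple}

A smoothly bounded domain $D\Subset\bC^n$ is {\it strictly linearly convex} if
\begin{equation}\label{slc}
\sum\rho_{j\bar k}u^j\bar u^k>\Big|\sum\rho_{jk}u^ju^k\Big|
\end{equation}
for all non-zero complex tangent vectors $u$ of $\partial D$. Our main theorem is the following. It is an immediate consequence of Theorem \ref{foliations} and of Theorem \ref{open} and Proposition \ref{convex} below.

\begin{theo}\label{main}
Let $D\subset\bC^n$, $n\ge2$, be strictly linearly convex. There is $\ep=\ep(D)>0$ such that $(D,J)$ is simple for every smooth almost complex structure $J$ with $\|J-\Jst\|_{\cC^2(\ov D)}<\ep$. For all such $J$:
\begin{itemize}
\item[a)] two distinct points of $\ov D$ lie on exactly one stationary disk, up to reparameterization, and this disk is embedded;
\item[b)] every point of $D$ is the center of a foliation of circular type;
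\item[c)] every point of $\partial D$ is the center of a foliation of horospherical type.
\end{itemize}
\end{theo}

\subsection{Stability under $\cC^2$-small deformations}
\begin{theo}\label{open}
If $(D,J)$ is simple, so is $(D,J')$ for all $J'$ in a $\cC^2(\ov D)$-neighborhood of $J$.
\end{theo}

Under $\cC^2$-convergence of the structures we do not control the Jacobi fields in $\cC^1$. The next lemma shows that two colliding zeros nevertheless produce a double zero.

\begin{lem}\label{zeros}
Let $G$ be a closed disk centered at $0$, and let $G^+$ be either $G$ or its closed upper half. Let $u_k,v_k:G^+\to\bC^{n-1}$ be smooth and converge uniformly to smooth maps $u,v$. Assume that
\begin{equation}\label{ineq}
|\bar\partial u_k|\le m_k|u_k|,\qquad|\bar\partial v_k|\le m_k(|u_k|+|v_k|),
\end{equation}
with $m_k$ bounded in $L^p$ for some $p>2$. In the case of the half disk, assume also that $v_k=\bar u_k$ on the real axis. If $u_k$ vanishes twice, at points $a_k,b_k\to0$, then $u(0)=0$ and $du(0)=0$.
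\end{lem}
\begin{proof}
Put $U_k=u_k$ on $G^+$ and $U_k(\z)=\ov{v_k(\bar\z)}$ on $G\setminus G^+$, and extend $m_k$ by reflection. Each $U_k$ is Lipschitz, so $W_k=U_k/(\z-a_k)$ has a finite supremum norm $N_k$. For $\z\notin G^+$ we have $|\bar\z-a_k|\le|\z-a_k|$. Hence \eqref{ineq} gives $|\bar\partial W_k|\le2m_kN_k$ outside $a_k$. As $W_k$ is bounded, this holds across $a_k$ in the sense of distributions. By the $L^p$-estimate for the Cauchy transform, $W_k$ is continuous and
$$\|W_k\|_{\cC^{1-2/p}(\frac12G)}\le CN_k .$$
The $W_k$ are uniformly bounded outside any neighborhood of $0$ for large $k$. If $N_k$ were unbounded, a subsequence of $W_k/N_k$ would therefore converge uniformly to a continuous map of norm $1$ vanishing outside $0$, which is absurd.

So a subsequence of $W_k$ converges uniformly near $0$ to a continuous map $W$, and $u=\z W$ on $G^+$. We have $W_k(b_k)=0$, also when $b_k=a_k$ is a double zero. Thus $W(0)=0$ and $u=o(|\z|)$.
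\end{proof}

\begin{proof}[Proof of Theorem \ref{open}]
Tameness is an open condition. Suppose that $J_k\to J$ in $\cC^2$ and that there are $J_k$-stationary disks $f_k$ with non-trivial Jacobi fields $\xi_k$ whose normal parts vanish twice, at $a_k$ and $b_k$. We apply Proposition \ref{compact} or, after rescaling, Proposition \ref{small}. In both cases we may assume that $\bJ_k\to\bJ$ in $\cC^1_{\rm loc}$ and $F_k\to F$ in every $W^{1,p}$. Here $F$ lifts a stationary disk $f$ of $(D,J)$ or of a model, so $f$ has no conjugate points. We may also assume that $a_k\to a$ and $b_k\to b$, that $\xi_k$ is $L^2$-orthogonal to the trivial fields, and that $\sup|\xi_k|=1$.

\smallskip
{\it Step 1: convergence of the fields.} Fix $p>2$ and $\z_0\in\ov\D$. Identify a neighborhood of $\z_0$ conformally with a disk or half disk $G^+$. Take a chart at $F(\z_0)$ in which $\bJ(F(\z_0))=i$ and, if $\z_0\in\partial\D$, $\Sigma=\bR^{2n-1}$. If $G^+$ is small and $k$ is large, $\bJ_k(F_k)$ is uniformly close to $i$. The Calder\'on--Zygmund inequality then gives
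$$\|\xi\|_{W^{1,p}(\frac12G^+)}\le C\big(\|\partial_1\xi+\bJ_k(F_k)\partial_2\xi\|_{L^p(G^+)}+\|\xi\|_{L^p(G^+)}\big)$$
for all smooth $\xi$ satisfying the boundary condition, with $C$ independent of $k$.

Both $\partial_1F_k$ and $\xi_k$ satisfy the boundary condition and the equation $\bD_k\xi=0$, and $dF_k$ is bounded in $L^{2p}$. So they are bounded in $W^{1,p}$, and so is $\partial_2F_k=\bJ_k(F_k)\partial_1F_k$. Hence $F_k$ is bounded in $W^{2,p}(\D)$ and converges in $\cC^1$. A subsequence of $\xi_k$ converges to some $\xi$, uniformly and weakly in $W^{1,p}$. Since $d\bJ_k\to d\bJ$ uniformly, $\bD\xi=0$. By elliptic regularity $\xi$ is a smooth Jacobi field. It is non-zero and orthogonal to the trivial fields, and $\xi^\perp(a)=\xi^\perp(b)=0$. If $a\ne b$, this is a contradiction.

\smallskip
{\it Step 2: the case $a=b$.} We work on a small $G^+$ centered at $a$. Let $T_k\subset F_k^*TP$ be the tangent line of $F_k$, and $V=\ker\pi_*$. The differential operator $\bD_k$ preserves the sections of $T_k$, as one sees by varying the parameterization. It preserves those of $V$ because $\pi$ is holomorphic.

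Choose vector fields $Y_1,\dots,Y_{n-1}$ which complete $\partial_1f(a)$ to a complex basis. For $\eta\in F_k^*TP$, let $\mathsf u_k(\eta)\in\bC^{n-1}$ be the $Y$-components of $\pi_*\eta$ in the $J_k$-complex frame $(\partial_1f_k,Y_j)$. The map $\mathsf u_k$ is complex linear with kernel $T_k\oplus V$, and it represents the normal part. If $a\in\D$, put $\mathsf v_k=0$.

If $a\in\partial\D$, choose vector fields $X_1,\dots,X_{2n-2}$ near $F(a)$, tangent to $\Sigma$, which complete $\partial_1F(a)$ to a real basis of $T_{F(a)}\Sigma$. Then $(\partial_1F_k,X_j)$ is a complex frame of $F_k^*TP$. Define a complex linear map $\mathsf v_k$ by
$$\mathsf v_k(\partial_1F_k)=0,\qquad\mathsf v_k(X_j)=\ov{\mathsf u_k(X_j)} .$$
Thus $\mathsf v_k=\ov{\mathsf u_k}$ on $T\Sigma$. Since $f$ is transversal to $\partial D$, the vectors $\mathsf u_k(X_j)$ form a real basis of $\bC^{n-1}$. So $(\mathsf u_k,\mathsf v_k)$ maps onto $\bC^{2n-2}$, with kernel $T_k$.

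In both cases $R_k=(\mathsf u_k,\mathsf v_k)$ is a fixed smooth function of $F_k$, $\partial_1F_k$ and $\bJ_k(F_k)$. By Step 1 it is bounded in $W^{1,p}$, and it converges uniformly to the analogous map for $F$, which has the same rank. As $R_k$ is complex linear, the operator
$$Z_k\eta=(\partial_1+i\partial_2)(R_k\eta)-R_k\bD_k\eta$$
has order zero, and its coefficients are bounded in $L^p$. By the invariance of $T_k$ and $V$, it vanishes on $T_k$, and its first component vanishes on $T_k\oplus V$. Hence $(u_k,v_k)=R_k\xi_k$ satisfies \eqref{ineq} with $m_k=C|Z_k|$. By Lemma \ref{zeros}, $\xi^\perp$ has a double zero at $a$. This is again a contradiction.
\end{proof}

\subsection{Strictly linearly convex domains}
We use the classical facts that such a domain has a strictly plurisubharmonic defining function, that $\ov D$ is homeomorphic to a closed ball, and that the complex tangent hyperplanes of $\partial D$ do not meet $D$ (\cite{Le2}; \cite{APS}, Ch.~2). Here $P=\bC^n\times\bP^{n-1}$, with its usual complex structure.

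\begin{prop}\label{convex}
If $D$ is strictly linearly convex, $(D,\Jst)$ is simple.
\end{prop}
\begin{proof}
{\it Tameness.} Let $\mathcal V$ be the vector space of complex affine maps $\sigma:\bC^n\to\bC^n$. Sending $(z,[g])$ to the class of the functional $\sigma\mapsto g\cdot\sigma(z)$ defines a Segre embedding $\iota:P\to\bP(\mathcal V^*)$. Let $\mathcal V_0$ be the open set of those $\sigma$ for which $g\cdot\sigma(z)$ has no zeros on $\Sigma$. It contains $\sigma(z)=z-a$ for every $a\in D$.

If $(z,[g])\in P|_{\ov D}\setminus\Sigma$, the hyperplane $\{a:g\cdot(z-a)=0\}$ meets $D$: either $z\in D$, or the hyperplane is transversal to $\partial D$ at $z$. So the kernel of $\iota(z,[g])$ meets $\mathcal V_0$.

For a smooth function $\mu\ge0$ with compact support in $\mathcal V_0$, put
$$\phi(\ell)=\int_{\mathcal V}\log|\ell(\sigma)|\,\mu(\sigma)\,d\sigma,\qquad0\ne\ell\in\mathcal V^*.$$
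A linear change of variable transfers the dependence on $\ell$ to $\mu$, so $\phi$ is smooth. The form $i\partial\bar\partial\phi$ descends to a closed semipositive form on $\bP(\mathcal V^*)$, which vanishes near $\iota(\Sigma)$. For independent $\ell_0,\ell_1$, the Laplacian of $t\mapsto\phi(\ell_0+t\ell_1)$ at $t=0$ is a positive multiple of $\int_{\ker\ell_0}|\ell_1|^2\mu$. So the form is positive definite at $[\ell_0]$ whenever $\ker\ell_0$ meets $\{\mu>0\}$. Let $\omega_0$ be its pull-back by $\iota$.

Let $\chi$ be a smooth function on $P$ which equals the squared distance from $\Sigma$ near $\Sigma$. Since $\Sigma$ is totally real, $i\partial\bar\partial\chi$ is positive on an open neighborhood $\mathcal W$ of $\Sigma$. It vanishes on $T\Sigma$, because $d\chi=0$ along $\Sigma$. By compactness we can choose $\mu$ so that $\omega_0$ is positive definite on $P|_{\ov D}\setminus\mathcal W$. Then $\omega_0+\ep\,i\partial\bar\partial\chi$ satisfies \eqref{tame} for small $\ep>0$.

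\smallskip
{\it Absence of conjugate points.} Let $f$ be stationary, with $g\cdot f'=1$. A Jacobi field is a pair $(u,\dot g)$ of holomorphic maps, where $\dot g$ is defined modulo $g$ and can be fixed by $\dot g\cdot f'=0$. As $u$ is tangent to $\partial D$ along $\partial\D$, the function $h=g\cdot u$ satisfies $\Re(\bar\z h)=0$ there. So $h$ is an infinitesimal automorphism. Subtracting the corresponding trivial field, we may assume $g\cdot u=0$. Then $u$ represents the normal part and is complex tangent along $\partial\D$, where
$$\dot g_j\equiv\lambda\z\sum_k(\rho_{jk}u^k+\rho_{j\bar k}\bar u^k)\pmod g .$$
By \eqref{slc}, the holomorphic function $\psi=\dot g\cdot u$ satisfies
$$|\psi|\le C|u|^2,\qquad\Re(\bar\z\psi)\ge C^{-1}|u|^2\qquad\text{on }\partial\D .$$
Suppose that $u$ vanishes twice, at $a$ and $b$. At an interior zero, $\psi$ vanishes at least to the order of $u$. At a boundary zero, it vanishes at least to twice that order. Hence, if
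$$\Pi=(\z-a)(1-\bar a\z)(\z-b)(1-\bar b\z),$$
the quotient $\psi/\Pi$ is holomorphic in $\D$ and continuous on $\ov\D$. On the circle, $\Pi=\z^2|\z-a|^2|\z-b|^2$. Therefore
$$0=\Re\int_{\partial\D}\frac{\z\psi}{\Pi}\,|d\z|\ge C^{-1}\int_{\partial\D}\frac{|u|^2}{|\z-a|^2|\z-b|^2}\,|d\z| .$$
So $u=0$, and then $\dot g=0$ by the boundary condition.
\end{proof}

\section{Deformations which are small only in $\cC^1$}

\subsection{Failure of uniqueness}
\begin{theo}\label{counter}
For every $n\ge2$ there are smooth almost complex structures $J_\ep$ on $\bC^n$, defined for small $\ep>0$, such that:
\begin{itemize}
\item[i)] $J_\ep$ is bounded in $\cC^2$, and tends to $\Jst$ in $\cC^{1,\gamma}$ for every $\gamma<1$ as $\ep\to0$;
\item[ii)] with $s=\sqrt{1-\ep^2}$, both $f_o(\z)=(\z,0,\dots,0)$ and $f(\z)=(s\z,\ep\z^2,0,\dots,0)$ are embedded stationary disks of the strongly pseudoconvex domain $(B^n,J_\ep)$.
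\end{itemize}
In particular, $0$ is not the center of a foliation of circular type.
\end{theo}
\begin{proof}
Fix a smooth $\kappa:\bC\to[0,1]$, equal to $0$ for $|\z|\le\frac12$ and to $1$ for $|\z|\ge\frac34$. Fix a smooth $\psi:\bC\to\bC$, supported in $|t|\le\frac18$, with $\psi(t)=t$ near $0$. Put
$$g_1=s+\frac{2\ep^2}{s}(1-\kappa),\qquad g_2=\frac{\ep\kappa}{\z},\qquad\eta=\frac{1}{s\z g_1}\frac{\partial\kappa}{\partial\bar\z},$$
$$A(z)=\ep^2\,\eta\Big(\frac{z^1}{s}\Big)\,\psi\Big(\frac{z^2}{\ep}-\Big(\frac{z^1}{s}\Big)^2\Big).$$
Let $J_\ep$ have the $(1,0)$-forms $\theta^1=dz^1+A\,d\bar z^1$ and $\theta^j=dz^j$, $j\ge2$. We have $\|A\|_{\cC^j}=O(\ep^{2-j})$ for $j\le2$, hence $\|A\|_{\cC^{1,\gamma}}=O(\ep^{1-\gamma})$. This proves (i), and shows that $\rho=|z|^2-1$ is strictly plurisubharmonic near $\ov{B^n}$.

Since $\eta=0$ for $|\z|\le\frac12$, the function $A$ vanishes for $|z^2|<\ep/8$. So $J_\ep=\Jst$ near the image of $f_o$, and $f_o$ is stationary. Also $A=0$ along $f$, so $f$ is $J_\ep$-holomorphic. At the point $f(\z)$,
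$$d\theta^1=-\ep\,\eta(\z)\,d\bar z^1\wedge\Big(dz^2-\frac{2\ep\z}{s}dz^1\Big).$$
For $g=g_1\theta^1+g_2\theta^2$, the system \eqref{lift} therefore reads
$$\frac{\partial g_1}{\partial\bar\z}+2\ep^2\z\eta\,g_1=0,\qquad\frac{\partial g_2}{\partial\bar\z}-\ep s\,\eta\,g_1=0 .$$
Both equations hold by the choice of $\eta$. Finally, on $\partial\D$ we have $|f|=1$ and $g=s\,dz^1+\ep\bar\z\,dz^2=\z\,\partial\rho$.
\end{proof}

\subsection{Persistence of existence}
\begin{theo}\label{exist}
Let $(D,J_o)$ be simple, for instance a strictly linearly convex domain with $J_o=\Jst$. For all $J$ in a $\cC^1(\ov D)$-neighborhood of $J_o$:
\begin{itemize}
\item[i)] every stationary disk is embedded;
\item[ii)] any two points of $\ov D$ lie on a stationary disk;
\item[iii)] for $x\in D$ and $0\ne v\in T_xM$, there is a stationary disk with $f(0)=x$ and $f'(0)\in\bR_+v$.
\end{itemize}
\end{theo}
\begin{proof}
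(i) Otherwise there are $J_k\to J_o$ in $\cC^1$ and $J_k$-stationary disks with $f_k(a_k)=f_k(b_k)$, $a_k\ne b_k$. After rescaling if necessary, $F_k\to F$ in $W^{1,p}$ for some $p>4$, by Propositions \ref{compact} and \ref{small}. The limit $f$ is injective, by Theorem \ref{foliations} or Lemma \ref{model}. So $a_k-b_k\to0$.

Write $F=[g]$ with $f^*g=d\z$, and choose sections $s_k$ of $F_k^*L$ tending to $g$ in $W^{1,p}$. Put $\gamma=1-2/p>\frac12$. The data of the corresponding problems \eqref{scalar} tend to zero, $q_k$ in $L^p$ and $\Im\sigma_k$ in $\cC^\gamma$. So there are solutions $h_k\to0$ in $\cC^\gamma$. The lifts $g_k=e^{h_k}s_k$ are then bounded in $\cC^\gamma$, and $f_k^*g_k=c_kd\z$ with $c_k\to1$. In a chart, Young's inequality for Stieltjes integrals (\cite{Yo}) gives
$$c_k(b_k-a_k)=\int_{[a_k,b_k]}\big(g_k-g_k(a_k)\big)(df_k)=O(|b_k-a_k|^{2\gamma}).$$
This is impossible, since $2\gamma>1$.

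(ii) Join $J_o$ to $J$ by the structures $J_t$ with tensors $tA$, $0\le t\le1$. If the neighborhood is small, they are all tame. For distinct $x,y\in D$, consider the triples $(t,F,r)$ such that $F$ is a $\bJ_t$-holomorphic disk of degree $1$ with boundary in $\Sigma$, and
$$0<r<1,\qquad f(0)=x,\qquad f(r)=y .$$
They form a compact set. Indeed Proposition \ref{compact} applies, the condition $f(0)=x\in D$ keeps the reparameterizations in a compact set, and $r$ cannot tend to $0$ or $1$.

On the Hilbert manifold of $W^{5,2}$-maps, these equations define a Fredholm section of class $\cC^2$, of index $(4n-1)+1-4n=0$ for each $t$. For $t=0$ it has exactly one zero, and this zero is regular, by Lemma \ref{local} and the proof of Theorem \ref{foliations}. Suppose that there is no zero for $t=1$. Add a generic small linear combination of finitely many sections, supported near the zero set and in $0<t<1$, which span the cokernels. By Sard's theorem, the new zero set is a compact $1$-manifold with exactly one boundary point, which is absurd. The case of points in $\partial D$ follows by approximation and Proposition \ref{compact}.

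(iii) In a chart, take $f_k$ with $f_k(0)=x$ and $f_k(r_k)=x+v/k$, $r_k>0$. As in (ii), a subsequence converges smoothly to a stationary disk $f$. By (i), $r_k\to0$. Hence $f'(0)=\lim v/(kr_k)\in\bR_+v$.
\end{proof}

\end{document}
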